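\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\od}{\mathrm{o}}
\newcommand{\ev}{\mathrm{e}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem{step}{Step}

\title{The conformal limit of the charged\\ Sachdev--Ye--Kitaev equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ solve the Schwinger--Dyson equations of the complex
Sachdev--Ye--Kitaev model with $q$-fermion interaction and charge density
$Q \in (-1/2,1/2)$. The low temperature theory of the model rests on the
ansatz that $G$ is asymptotically conformal, with a spectral asymmetry
determined by $Q$. We prove that the predicted decay exponent $2/q$ is
correct for every $Q$. On an interval of charges around zero, independent
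of the temperature, we also prove uniqueness, the conformal limit, the
Luttinger relation, and the Georges--Parcollet--Sachdev formula for the
residual entropy.
\end{abstract}

\section{Introduction and the result}

Let $q = 2p \geq 4$ be an even integer, and put $a = 2/q$. For $\beta > 0$
and a probability measure $\rho$ on $\mathbb R$ let
\begin{equation} \label{eq:lehmann}
G(t) = \int \frac{e^{-Et}}{1 + e^{-\beta E}} \, \rho(\dd E),
\quad t \in (0,\beta).
\end{equation}
Write $\hat f(\omega) = \int_0^\beta e^{i \omega t} f(t) \dd t$. The
frequency $\omega$ runs over $\frac{2\pi}{\beta}(\mathbb Z + \frac12)$, and
sums over $\omega$ are limits of symmetric partial sums. We call $G$ a
\emph{solution} if, for some $\mu \in \mathbb R$ and all $\omega$,
\begin{equation} \label{eq:SD}
-\frac{1}{\hat G(\omega)} = i\omega + \mu + \hat \Sigma(\omega), \qquad
\Sigma(t) = G(t)^p \, G(\beta - t)^{p-1}.
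\end{equation}
These are the Schwinger--Dyson equations of the complex Sachdev--Ye--Kitaev
(SYK) model \cite{SY, Sachdev, GKST}, with unit coupling and with the sign
of $G$ reversed. The \emph{filling} is $\nu = G(\beta-) = 1 - G(0+)$, and
the \emph{charge} is $Q = \nu - 1/2$. The large $N$ action
\cite[(2.1)]{GKST} assigns to a solution the entropy per site
\begin{equation} \label{eq:defS}
S = \log 2 - \beta \mu Q - \sum_\omega \log |\omega \hat G(\omega)|
- \Big( 1 + \frac1q \Big) \beta \int_0^\beta G(t)^p G(\beta-t)^p \dd t .
\end{equation}

Sachdev and Ye \cite{SY}, and at positive temperature Parcollet and Georges
\cite{PG}, found that \eqref{eq:SD} has explicit solutions once the term
$i\omega$ is dropped. For general $q$ these are the conformal functions
\begin{equation} \label{eq:conf}
G^{\cE}_\beta(t) = \frac{b^{1/q} \, e^{\pi \cE (1 - 2t/\beta)}}
{\big( \frac{\beta}{\pi} \sin \frac{\pi t}{\beta} \big)^{a}},
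\qquad b = \frac{(1-a) \sin \pi a}{2\pi (\cos \pi a + \cosh 2\pi \cE)},
\end{equation}
where the spectral asymmetry $\cE \in \mathbb R$ is arbitrary. Assuming that
$G$ is asymptotic to $G_\beta^\cE$, Georges, Parcollet and Sachdev
\cite{GPS} (see \cite{Davison, GKST} for $q > 4$) derived the Luttinger
relation
\begin{equation} \label{eq:lutt}
Q = -\frac{\theta}{\pi} - \frac{1-a}{2} \, \frac{\sin 2\theta}{\sin \pi a},
\qquad \theta = \arctan \Big( \tan \frac{\pi}{q} \, \tanh \pi \cE \Big).
\end{equation}
It defines a decreasing bijection $Q \mapsto \cE(Q)$ from $(-1/2,1/2)$ onto
$\mathbb R$. They also obtained a positive entropy $S_0(Q)$ at zero
temperature, with $S_0' = 2\pi \cE$. Sachdev \cite{Sachdev} identified the
latter relation with the entropy law of charged black holes.

These derivations leave open whether the solutions of the full equations
\eqref{eq:SD} are asymptotically conformal. The question is raised in
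\cite[Section 2.1]{GKST}, where the numerical evidence is summarized. For
the Majorana model, which corresponds to $Q = 0$, He \cite{He} proved that
\eqref{eq:SD} has a unique symmetric solution, and that it gives the
limiting free energy at each fixed $\beta$. For $Q \neq 0$ we know of no
rigorous result on the long time behavior. Put
$d = d(t) = \min (t, \beta - t)$.

\begin{theorem}
\textup{(i)} For every $\beta > 0$ and $|Q| < 1/2$ there is a solution with
charge $Q$. For every $Q_1 < 1/2$ there is $C = C(q,Q_1)$ such that all
solutions with $|Q| \leq Q_1$ satisfy
\begin{equation} \label{eq:twosided}
C^{-1} (1 + d(t))^{-2/q} \leq G(t) \leq C (1 + d(t))^{-2/q},
\quad t \in (0,\beta).
\end{equation}

\textup{(ii)} There is $Q_0 = Q_0(q) > 0$ such that for $|Q| \leq Q_0$ and
every $\beta > 0$ the solution with charge $Q$ is unique. With
$\cE = \cE(Q)$ given by \eqref{eq:lutt},
\begin{equation} \label{eq:limit}
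G(t) / G^{\cE}_\beta(t) \to 1 \quad \text{as } \ d(t) \to \infty,
\end{equation}
uniformly in $\beta$ and in $|Q| \leq Q_0$.

\textup{(iii)} For $|Q| \leq Q_0$, as $\beta \to \infty$, the entropy $S$
converges to
\begin{equation} \label{eq:S0}
S_0(Q) = \pi |\cE| (1 - 2|Q|) + \int_{1/q}^{1/2}
\frac{\pi (1-2u) \sin 2\pi u}{\cos 2\pi u + \cosh 2\pi \cE} \, \dd u > 0,
\end{equation}
and $S_0'(Q) = 2\pi \cE$.
\end{theorem}

Part (i) excludes a gap at every fractional filling. It matters that $Q$ is
fixed rather than $\mu$: at fixed $\mu \neq 0$, numerical work also finds
gapped solutions with $|Q|$ close to $1/2$, see \cite{FS}. The limit
\eqref{eq:limit} covers both the thermal regime $t \asymp \beta$ and the
zero temperature regime $1 \ll t \ll \beta$.

The constant $Q_0$ comes from a compactness argument and is not explicit.
We do not prove (ii) and (iii) for larger charges. The theorem concerns the
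equations \eqref{eq:SD}, and we do not address their derivation from the
complex SYK Hamiltonian.

The main tool is an exact sum rule, Step \ref{step:sumrule}, which recovers
$Q$ from $G$ on any single scale. It is a finite difference form of the
Luttinger--Ward argument used in \cite{GPS, GKST}, and it needs no ansatz.
In Steps \ref{step:zero} and \ref{step:small} we rescale so that an extremal
ratio is attained, and then apply a strong comparison principle for a
convolution equation. This technique was used by Kevei \cite{Kevei} for the
renewal equation.

\section{Proof}

We extend $G$ and $\Sigma$ by $f(t + \beta) = -f(t)$, and $d$ periodically.
Convolutions are taken over $(-\beta/2,\beta/2)$. The odd and even parts of
$f$ are $f_\od$ and $f_\ev$, and $f_\pm(t) = \pm f(\pm t)$ for
$t \in (0,\beta)$. Thus $G_-(t) = G(\beta - t)$. Define even periodic
functions by $W = (G_+G_-)^{p-1}$ and $P = (G_+G_-)^p$. Then
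\[
\Sigma = W G, \qquad P = G_+ \Sigma_- = G_- \Sigma_+ .
\]
The reflection $G \mapsto G_-$ maps solutions to solutions, changes the
signs of $\mu$ and $Q$, and preserves $S$.

The functions \eqref{eq:lehmann} with a finite measure are the two-sided
Laplace transforms of positive measures that converge on $[0,\beta]$. They
are log-convex, satisfy $|G(t+iy)| \leq G(t)$, and are closed under products
and reflection. So $\Sigma$ has the form \eqref{eq:lehmann} with a measure
$\sigma$ of mass $(\nu(1-\nu))^{p-1} \leq 1$. Let
$g(z) = \int (E-z)^{-1} \rho(\dd E)$, and define $g_\sigma$ similarly. Then
$\hat G(\omega) = g(i\omega)$, and
\begin{equation} \label{eq:dyson}
-1/g(z) = z + \mu + g_\sigma(z), \quad z \notin \mathbb R,
\end{equation}
because a bounded analytic function on $\im z > 1$ is determined by its
values at the points $i\omega$. From $|g'(iy)| \leq \im g(iy)/y$ we get
\begin{equation} \label{eq:harnack}
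|\Log g(ix) - \Log g(iy)| \leq \log (x/y), \quad 0 < y < x,
\end{equation}
where $\Log$ is the principal branch. In the time domain \eqref{eq:SD} gives
\begin{equation} \label{eq:time}
G' = \mu G + \Sigma * G \quad \text{on } (0,\beta).
\end{equation}

\begin{step} \label{step:exist}
A solution exists for every $\beta > 0$ and $|Q| < 1/2$. All solutions with
$|Q| \leq Q_1$ satisfy $G_\pm(t) \geq c e^{-Ct}$ on $(0,\beta)$.
\end{step}

\begin{proof}
We use a fixed point argument for Pick functions, as was done for a related
equation in \cite{CKP}. Given $\rho$, and hence $\sigma$, the function
$-1/(z + \mu + g_\sigma)$ is the transform of a probability measure
$\rho_\mu$ with mean $-\mu$ and variance $\sigma(\mathbb R) \leq 1$. Let
$G_\mu$ be the corresponding function \eqref{eq:lehmann}. Its filling
\[
\nu(\mu) = \int \frac{\rho_\mu(\dd E)}{1 + e^{\beta E}}
= \frac12 - \frac1\beta \sum_\omega \re \hat G_\mu(\omega)
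\]
has derivative $-\beta^{-1} \sum_\omega \hat G_\mu^2 =
\int_0^\beta G_\mu(t) G_\mu(\beta - t) \dd t > 0$. By Chebyshev's
inequality its range is $(0,1)$, and $|\nu(\mu) - 1/2| \leq Q_1$ implies
$|\mu| \leq C (1 + 1/\beta)$.

Choose $\mu$ so that $\nu(\mu) = Q + 1/2$. Then $\rho \mapsto \rho_\mu$ maps
the convex, weakly compact set of probability measures with this filling and
second moment at most $1 + C^2(1+1/\beta)^2$ into itself. The map is weakly
continuous: $\hat \Sigma(\omega)$ depends continuously on $\rho$, the choice
of $\mu$ is unique, and the values $\hat G_\mu(\omega)$ determine
$\rho_\mu$. The Schauder--Tychonoff theorem gives a solution.

For any solution, Jensen's inequality gives
$G(t) \geq (1-\nu) \exp ( - \frac{t}{1-\nu} \int |E| \dd \rho )$. The lower
bound follows from the bound on $\mu$, and by reflection.
\end{proof}

For $\Omega = 2\pi m/\beta$, $m \in \{1,2,\ldots\}$, and
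$F(z) = e^z - 1 - z$, put
\[
D(\omega) = \Log \hat G(\omega) - \Log \hat G(\omega + \Omega), \qquad
\Phi(G) = \frac{1}{\beta \Omega} \sum_\omega \im F(D(\omega)).
\]
The functional $\Phi$ is unchanged if we multiply $G$ by a positive
constant, or change the unit of time. By \eqref{eq:harnack}, its terms are
$O(\Omega^2/\omega^2)$ for $|\omega| \geq 2\Omega$, uniformly over all
solutions.

\begin{step} \label{step:sumrule}
For every solution and every $\Omega$ we have $\Phi(G) = \nu$.
\end{step}

\begin{proof}
By \eqref{eq:SD},
\begin{equation} \label{eq:ratio}
e^{D(\omega)} - 1 = -i \Omega \hat G(\omega) -
\hat G(\omega) \big( \hat \Sigma(\omega + \Omega) - \hat \Sigma(\omega) \big).
\end{equation}
We have $\sum_\omega \hat G = \beta (G(0+) + G(0-))/2 = -\beta Q$.
Parseval's identity, valid also for $\Omega = 0$, reads
\begin{equation} \label{eq:parseval}
\sum_\omega \hat f(\omega) \hat \Sigma(\omega + \Omega) =
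- \beta \int_0^\beta e^{i\Omega t} \, \Sigma(t) f(\beta - t) \dd t .
\end{equation}
Therefore
\begin{equation} \label{eq:ward}
\sum_\omega (e^{D(\omega)} - 1) = i \beta \Omega Q +
\beta \big( \hat P(\Omega) - \hat P(0) \big).
\end{equation}
Here $\hat P$ is real, since $P$ is even. Finally,
$\arg \hat G(\omega) \to \pm \pi/2$ as $\omega \to \pm \infty$, so
$\sum_\omega \im D$ telescopes to $-m\pi = -\beta\Omega/2$.
\end{proof}

\begin{step} \label{step:bounds}
The bounds \eqref{eq:twosided} hold.
\end{step}

\begin{proof}
Let $0 < t \leq \beta/2$. Since $e^{-y} \leq (1+y^2)^{-1}$ for $y \geq 0$,
\begin{equation} \label{eq:img}
t G_\od(t) \leq t \int e^{-|E|t} \rho(\dd E) \leq \im g(i/t).
\end{equation}
In the same way
$t W(t) G_\od(t) \leq \im g_\sigma(i/t) \leq 1/|g(i/t)|$. Hence
$t^2 W G_\od^2 \leq 1$. It is enough to show that
\begin{equation} \label{eq:Plower}
t^2 P(t) \geq c, \quad 1 \leq t \leq \beta/2.
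\end{equation}
Indeed, then $W \geq c t^{2a-2}$, so $G_\pm \leq 2G_\od \leq C t^{-a}$ and
$G_\pm \geq G_+G_-/(2 G_\od) \geq c t^{-a}$. For $t \leq 1$ we use Step
\ref{step:exist} and $G \leq 1$.

Suppose that \eqref{eq:Plower} fails along a sequence of solutions with
$|Q| \leq Q_1$. Let $L_n$ minimize $t^2 P(t)$ on $[1,\beta_n/2]$. Then
$L_n^2 P(L_n) \to 0$, and $L_n \to \infty$ by Step \ref{step:exist}. With
$\kappa_n = |g(i/L_n)|$ and $B_n = \beta_n/L_n$, rescale the $n$th solution
as
\[
g_n(z) = \frac{g(z/L_n)}{\kappa_n}, \quad
G_n(t) = \frac{L_n}{\kappa_n} G(L_n t), \quad
\Sigma_n(t) = L_n \kappa_n \Sigma(L_n t).
\]
The functions $G_n$ and $\Sigma_n$ are given by \eqref{eq:lehmann}, with
$B_n$ in place of $\beta$ and with the Nevanlinna measures of $g_n$ and
$-1/g_n$. Since $|g_n(i)| = 1$, the integral of $(1+E^2)^{-1}$ with respect
to either measure is at most 1.

Along a subsequence, $B_n \to B \in [2,\infty]$ and $g_n \to g_*$, a
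zero-free Pick function, possibly a real constant. The two measures converge
vaguely to the measures $\rho_*$ of $g_*$ and $\sigma_*$ of $-1/g_*$. We may
assume that $G_{n,\pm}$ and $\Sigma_{n,\pm}$ converge on $(0,B)$. Their
limits $G^*_\pm$, $\Sigma^*_\pm$ are given by \eqref{eq:lehmann} if
$B < \infty$. If $B = \infty$, they are the Laplace transforms of the parts
of $\rho_*$, $\sigma_*$ on the two half-lines, an atom at 0 being divided
between the two. Each limit is positive or identically zero. By the choice
of $L_n$,
\[
G^*_+ \Sigma^*_- = G^*_- \Sigma^*_+ = 0 .
\]

Minimality gives $P(L_n t) \geq t^{-2} P(L_n)$ for $1/L_n \leq t \leq 1$.
Thus neither $G^*_+G^*_-$ nor $\Sigma^*_+\Sigma^*_-$ is a positive constant.
If $G^*_+G^*_- > 0$, then $\sigma_* = 0$ and $1/g_*$ is affine. So $\rho_*$
is a point mass and $G^*_+G^*_-$ is constant, which is impossible. Hence
$G^*_+G^*_- = 0$, and likewise $\Sigma^*_+\Sigma^*_- = 0$. After a
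reflection we may therefore assume that $G^*_- = \Sigma^*_- = 0$.

Now $g_*$ and $1/g_*$ are analytic off $[0,\infty)$, and $g_*$ has constant
sign on $(-\infty,0)$. If the sign is negative, we replace $\Log \hat G$ by
$\Log (-\hat G)$ in the definition of $D$. This adds $2\pi i$ to $D$ at
exactly $m$ frequencies, so the value of $\Phi$ becomes $\nu - 1$. In either
case $|Q| \leq Q_1$ is contradicted once we show that $\Phi(G_n) \to 0$.

If $B < \infty$, then $\rho_* = \sigma_* = 0$, so $g_* = \pm 1$. With $m=1$
the claim follows by dominated convergence. Let $B = \infty$, and choose
rescaled frequencies $\Omega_n \to 1$. Put
\[
H(z) = F \big( \Log (\pm g_*(z)) - \Log (\pm g_*(z+i)) \big), \quad \re z < 0.
\]
The function $\Log(\pm g_*)$ has bounded imaginary part off $[0,\infty)$, so
its derivative is $O(1/|z|)$ in the left half-plane. There we also have
$|g_*|^{\pm 1} \leq C(|z| + 1/|z|)$. Thus $H$ is analytic and $O(|z|^{-2})$
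at infinity, and $\int H(i\omega - \varepsilon) \dd \omega = 0$ for
$\varepsilon > 0$. It remains to check that
\begin{equation} \label{eq:contour}
\lim_{n \to \infty} \frac{1}{B_n} \sum_\omega F(D_n(\omega)) =
\lim_{\varepsilon \downarrow 0} \frac{1}{2\pi} \int
H(i\omega - \varepsilon) \dd \omega .
\end{equation}
By \eqref{eq:harnack}, dominated convergence applies to everything except
the term $e^{D_n}$ near $\omega = 0$ and near $\omega = -\Omega_n$. After a
smooth cutoff near 0, this term is $\varphi_n(\omega) g_n(i\omega)$, where
$\varphi_n$ converges in $C^1$. Take $\psi \in C_c^\infty(-2,-1)$ with
integral 1, and let $\Psi(\omega) = \int e^{-i\omega t} \psi(t) \dd t$. The
function $\varphi_n - \varphi_n(0) \Psi$ vanishes at 0, so its contributions
to the two sides of \eqref{eq:contour} agree by dominated convergence. The
contribution of $\Psi$ is zero on both sides, since
\[
\frac{1}{B_n} \sum_\omega \Psi(\omega) g_n(i\omega) = \int \psi G_n \to 0,
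\qquad \int \Psi(\omega) g_*(i\omega - \varepsilon) \dd \omega = 0,
\]
the latter by closing the contour to the left. The point $-\Omega_n$ is
treated identically, with $-1/g_n$ and $\Sigma_n$ in place of $g_n$ and
$G_n$.
\end{proof}

Part (i) is proved. The next two steps show that a small charge forces a
small asymmetry at all frequencies.

\begin{step} \label{step:sign}
If $Q \leq 0$, then $\re \hat G(\omega) \geq 0$ for all $\omega$, and
$|G_\ev| \leq |Q|$.
\end{step}

\begin{proof}
Write $U = G_\od$, $V = G_\ev$, and $K^\sharp(t,s) = K(t-s) + K(t+s)$. The
odd part of \eqref{eq:time} is $V' = \mu U + (WU) * V + (WV) * U$. That is,
on $[0,\beta/2]$,
\begin{equation} \label{eq:V}
\frac{V'(t)}{U(t)} = \mu + \int_0^{\beta/2} N(t,s) V(s) \dd s,
\end{equation}
where
\begin{equation} \label{eq:N}
N(t,s) = \frac{(WU)^\sharp(t,s) + W(s) U^\sharp(t,s)}{U(t)}.
\end{equation}
Both $K = U$ and $K = WU$ have the form
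$\int \cosh E(\beta/2 - t) \, \lambda(\dd E)$ on $(0,\beta)$, with a
positive measure $\lambda$ on $[0,\infty)$. The functions $U$ and $W$ are
nonincreasing on $(0,\beta/2]$. For $t < s$,
\[
K^\sharp(t,s) = -2 \int \sinh E(\beta/2 - s) \, \sinh Et \; \lambda(\dd E)
\]
is nonpositive and nonincreasing in $t$, and hence so is $N(t,s)$. For
$t > s$, the ratio $K^\sharp(t,s)/K(t)$ is the mean of $2\cosh Es$ under the
probability measure proportional to
$\cosh E(\beta/2 - t) \lambda(\dd E)$. Its $t$-derivative is minus the
covariance of $2 \cosh Es$ and $E \tanh E(\beta/2 - t)$, which both increase
with $E$. So the ratio is at least 2 and nonincreasing, and
\begin{equation} \label{eq:N2}
N(t,s) = W(t) \frac{(WU)^\sharp(t,s)}{(WU)(t)} +
W(s) \frac{U^\sharp(t,s)}{U(t)}
\end{equation}
is nonincreasing for $t > s$ too. Thus the measure $\dd_t N(t,s)$ is
nonpositive except for an atom at $t = s$. Its total mass is
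$N(\beta/2,s) \geq 2W(s) > 0$.

We have $V(0) = -Q \geq 0$ and $V(\beta/2) = 0$. Let
$A = \{ t \in (0,\beta/2) : V(t) < 0 \}$. For each component $(t_1,t_2)$ of
$A$ we have $V'(t_1) \leq 0 \leq V'(t_2)$. Summing the increments of
\eqref{eq:V} over the components gives
\[
\int_0^{\beta/2} n(s) V(s) \dd s \geq 0, \qquad n(s) = \int_A \dd_t N(t,s).
\]
But $n > 0$ on $A$ and $n \leq 0$ off $A$. Therefore $A$ is empty.

It follows that $V'(\beta/2) \leq 0$, and \eqref{eq:V} at $t = \beta/2$
gives $\mu \leq -2 \int_0^{\beta/2} WV$. The real part of \eqref{eq:SD} now
yields
\[
\frac{\re \hat G(\omega)}{|\hat G(\omega)|^2} =
-\mu - 2 \int_0^{\beta/2} \cos (\omega s) W(s) V(s) \dd s \geq 0 .
\]
Since $\hat V = \re \hat G$, we also get $|V| \leq V(0) = |Q|$.
\end{proof}

For $x \in \{ \frac12, \frac32, \ldots \}$ write
$\hat G(2\pi x/\beta) = i r_x e^{-i\theta_x}$, with $r_x > 0$ and
$|\theta_x| < \pi/2$.

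\begin{step} \label{step:phase}
There is an absolute constant $C$ such that $\theta_x^2 \leq C |Q|$ for all
solutions and all $x$.
\end{step}

\begin{proof}
Assume $Q \leq 0$, so that $\theta_x \geq 0$. For $y < x$ put
$A_{xy} = r_x/r_y + r_y/r_x$ and $J_{xy} = (x-y)^2/(xy)$. By
\eqref{eq:harnack},
\[
0 \leq A_{xy} - 2 \leq J_{xy}, \qquad
(\theta_x - \theta_y)^2 \leq \log^2 (x/y) \leq J_{xy}.
\]
In the imaginary part of \eqref{eq:ward} we combine $\omega$ with
$-\omega-\Omega$. We omit the nonnegative term $\sin 2\theta_{m/2}$, present
for odd $m$, and obtain
\[
2\pi m |Q| \geq \sum_{y < x, \; x + y = m} A_{xy} \sin (\theta_x + \theta_y)
+ \sum_{x - y = m} A_{xy} \sin (\theta_y - \theta_x).
\]
For a fixed solution $\theta_x = \mathrm{const}/x + O(x^{-2})$, so the
absolute values of these terms sum to $O(m)$. Hence we may multiply by a
positive decreasing weight $k(m)$ with $\sum m k(m) < \infty$, sum over $m$,
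and rearrange. With $k_\pm = k(x \pm y)$, this gives
$2\pi |Q| \sum m k(m) \geq \sum_{y<x} A_{xy} T_{xy}$, where
\[
\begin{split}
T_{xy} & = k_+ \sin(\theta_x + \theta_y) + k_- \sin (\theta_y - \theta_x) \\
& = (k_- + k_+) \sin \theta_y \cos \theta_x
- (k_- - k_+) \sin \theta_x \cos \theta_y .
\end{split}
\]
Using the first form for $2T_{xy}$ and the second for $(A_{xy}-2)T_{xy}$,
\[
A_{xy} T_{xy} \geq 2 k_- \sin (\theta_y - \theta_x) -
\big[ J_{xy} (k_- - k_+) - 2 k_+ \big]_+ \theta_x .
\]
Moreover,
\[
\sin (\theta_y - \theta_x) \geq \theta_y - \theta_x -
\theta_y \min ( J_{xy}/6, \, 3/8 ),
\]
because $\sin u \geq u$ for $u \leq 0$, and
$1 - \frac{\sin u}{u} \leq \min (u^2/6, 3/8)$ on $(0,\pi/2]$. Since
$\sum_y (\theta_y - \theta_{y+m}) = \sum_{y < m} \theta_y$, we arrive at
\begin{equation} \label{eq:weighted}
2\pi |Q| \sum_m m k(m) \geq \sum_x \gamma_x \theta_x,
\end{equation}
with
\[
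\begin{split}
\gamma_x = {} & 2 \sum_{m > x} k(m)
- \sum_{y < x} \big[ J_{xy} (k_- - k_+) - 2k_+ \big]_+ \\
& - 2 \sum_{m \geq 1} k(m) \min \Big( \frac{m^2}{6x(x+m)}, \frac38 \Big).
\end{split}
\]

We first evaluate $\gamma_x$ for $k(m) = m^{-2}$. Then
$J_{xy}(k_- - k_+) = 4k_+$, so the first two sums combine to
$2 \sum_{m \geq 2x} m^{-2} \geq 1/x$. The terms of the third sum decrease in
$m$, so it is at most
\[
\int_0^{3x} \frac{\dd u}{3x(x+u)} + \int_{3x}^\infty \frac{3 \, \dd u}{4u^2}
= \frac1x \Big( \frac{\log 4}{3} + \frac14 \Big) < \frac{3}{4x}.
\]
Thus $\gamma_x \geq 1/(4x)$ for this weight.

To make $\sum m k(m)$ finite, fix a half-integer $M > 0$ and take
$k(u) = u^{-2} \phi(u)$, where $\phi(u) = \min (u/M, M/u)^\eta$ and
$0 < \eta \leq 1/2$. Then
\[
\Big| \log \frac{\phi(u)}{\phi(x)} \Big| \leq \eta \Big| \log \frac ux \Big|,
\qquad 0 \leq -k'(u) \leq (2+\eta) u^{-3} \phi(u).
\]
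In particular, $J_{xy}(k_- - k_+) \leq (4 + 2\eta) \phi(x)
(\frac{2x}{x-y})^\eta (x+y)^{-2}$. Inserting these bounds into the three
sums gives $\gamma_x \geq (1/4 - C\eta) \phi(x)/x$, uniformly in $x$ and
$M$. Fix $\eta$ with $C \eta \leq 1/8$. As $\sum \phi(m)/m$ is bounded in
$M$, \eqref{eq:weighted} gives $\sum_x \theta_x \phi(x)/x \leq C|Q|$.

The interval $[M, M(1 + \theta_M/2)] \subset [M,2M]$ contains at least
$M\theta_M/2$ half-integers, and $\theta_x \geq \theta_M/2$ on it by
\eqref{eq:harnack}. So $\theta_M^2 \leq C|Q|$.
\end{proof}

We turn to scaling limits. To \emph{rescale} by $L$ now means to replace
$G(t)$ by $L^a G(Lt)$ and $\beta$ by $\beta/L$. Take solutions with
$|Q_n| \leq 1/4$ and $Q_n \to Q$, and let $L_n \to \infty$ with
$\beta_n/L_n \to B \in (0,\infty]$. By \eqref{eq:twosided} and Cauchy's
estimates, along a subsequence the rescaled functions $G_\pm$ converge in
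$C^\infty_{\mathrm{loc}}(0,B)$. We call the limit $G$ a \emph{scaling limit}
with period $B$ and charge $Q$. The functions $G_\pm$ are convex, and with
uniform constants
\begin{equation} \label{eq:symbol}
G_\pm \geq c d^{-a}, \qquad |G^{(k)}| \leq C_k d^{-a-k}, \quad k \geq 0.
\end{equation}
The set of scaling limits is invariant under rescaling. By a diagonal
argument, those with $B \geq 2$ form a sequentially compact set.

We keep the earlier notation, with $B$ in place of $\beta$. If $B = \infty$,
then $d(t) = |t|$, $B\mathbb Z$ means $\{0\}$, all $\omega \neq 0$ and
$\Omega > 0$ are allowed, and $B^{-1} \sum_\omega$ means
$(2\pi)^{-1} \int \dd \omega$. Fourier integrals are taken over
$(-B/2,B/2)$. Splitting at $|t| = 1/|\omega|$ and integrating by parts, we
see that
\begin{equation} \label{eq:fourier}
|f| + d |f'| \leq d^{-a} \quad \text{implies} \quad
|\hat f(\omega)| \leq C |\omega|^{a-1},
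\end{equation}
and that on this class $\hat f(\omega)$ is continuous in $(f,B,\omega)$,
with locally uniform convergence of $f_\pm$.

The function $\Sigma$ is no longer integrable. A function $f = O(d^{a-2})$,
together with a real constant $\tilde \mu$, will be regarded as the
distribution
\begin{equation} \label{eq:finitepart}
\varphi \mapsto \int_{-B/2}^{B/2} f(s) \big( \varphi(s) - \varphi(0) \big)
\dd s + \tilde \mu \varphi(0).
\end{equation}
This defines $\hat f(\omega)$, and $(f * G)(t)$ for $t \notin B\mathbb Z$,
by absolutely convergent integrals. The constant $\tilde \mu$ belongs to the
even part of $f$.

\begin{step} \label{step:limits}
For every scaling limit there is a constant $\tilde \mu$ for $\Sigma$ such
that
\begin{equation} \label{eq:IR}
\Sigma * G = 0 \ \text{ off } B\mathbb Z, \qquad
\hat G \hat \Sigma = -1, \qquad
\Phi(G) = Q + \tfrac12 \ \text{ for every } \Omega .
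\end{equation}
Moreover, with uniform constants,
\begin{equation} \label{eq:IRbounds}
\im \hat G(\omega) \geq c \omega^{a-1} \ \text{ for } \omega > 0, \qquad
|D(\omega)| \leq C \Omega/|\omega| \ \text{ for } |\omega| \geq 2\Omega.
\end{equation}
For small $|\cE|$ the same holds for $G_B^\cE$, $B \in (0,\infty]$, with $Q$
given by \eqref{eq:lutt}.
\end{step}

\begin{proof}
After rescaling, \eqref{eq:time} reads
$L^{-a} G' = L^{1-a} \mu G + \Sigma * G$. The right-hand side is a
convolution in the sense of \eqref{eq:finitepart}, with
$\tilde \mu = L^{1-a} \mu + \int_{-B/2}^{B/2} \Sigma$. Evaluating at one
point shows that these constants converge. The first two identities follow
by dominated convergence. The bounds \eqref{eq:IRbounds} come from
\eqref{eq:img} and \eqref{eq:harnack}. For $\Omega$ of order 1, they and
\eqref{eq:fourier} dominate the terms of $\Phi$, before and after the limit,
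by $C(|\omega|^{a-1} + |\omega + \Omega|^{a-1})$ for $|\omega| \leq 2\Omega$
and by $C\omega^{-2}$ otherwise. So Step \ref{step:sumrule} passes to the
limit.

For the conformal functions let $B < \infty$, and put
$H_u(t) = e^{\pi \cE(1 - 2t/B)} (\frac B\pi \sin \frac{\pi t}{B})^{-u}$ on
$(0,B)$. Then $G^\cE_B = b^{1/q} H_a$ and $\Sigma = b^{1-1/q} H_{2-a}$. With
$\zeta = B\omega/(2\pi) + i\cE$, Cauchy's beta integral
\cite[3.892.1]{GR} and the reflection formula give, for $u < 1$,
\begin{equation} \label{eq:beta}
\hat H_u(\omega) = 2i \, \Gamma(1-u) \cos \pi \Big( \frac u2 + i\cE \Big)
\Big( \frac{B}{2\pi} \Big)^{1-u}
\frac{\Gamma(\zeta + u/2)}{\Gamma(\zeta + 1 - u/2)} .
\end{equation}
Analytic continuation to $u = 2-a$ gives a distribution of the form
\eqref{eq:finitepart}, with $\tilde\mu = O(B^{a-1})$. Multiplying the two
formulas yields $\hat H_a \hat H_{2-a} = -1/b$. This is the well-known
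verification of the first two identities. The bounds \eqref{eq:IRbounds}
follow from \eqref{eq:beta} and from
$\hat G^\cE_B = \hat G^0_B (1 + O(\cE))$, a consequence of
\eqref{eq:fourier}. Next,
\[
e^{D} = \prod_{j=0}^{m-1} \frac{\zeta + j + 1 - 1/q}{\zeta + j + 1/q}
= 1 + \sum_{j=0}^{m-1} \frac{c_j}{\zeta + j + 1/q}, \qquad
\sum_j c_j = m(1-a).
\]
Since $\sum_{x \in \mathbb Z + 1/2} (x+v)^{-1} = -\pi \tan \pi v$, we get
\[
\sum_\omega \im e^D = -m(1-a) \pi \im \tan \pi \Big( \frac1q + i\cE \Big)
= -m(1-a) \pi \frac{\sin 2\theta}{\sin \pi a}.
\]
Also $\arg \hat G^\cE_B \to \pm(\pi/2 - \theta)$ as
$\omega \to \pm\infty$, so $\sum_\omega \im D = -m(\pi - 2\theta)$. This
gives the value of $\Phi$. The case $B = \infty$ follows by letting
$B \to \infty$.
\end{proof}

We write $G^0 = G^0_B$, and $\Sigma^0$, $W^0$ for the associated functions.
Below we use the following rule. If $u$ is smooth near $t_0$ and
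$u(t) = O(|t - t_0|^{k+1})$, then the first $k$ derivatives at $t_0$ of its
convolution with $\Sigma^0$ or $G$ are obtained by differentiating the
kernel. To see this, cut off $u$ near $t_0$ and integrate by parts. The
boundary terms vanish, because the $k$th derivative of the kernel is
$O(d^{a-2-k})$.

\begin{step} \label{step:zero}
A scaling limit with charge $0$ equals $G^0_B$.
\end{step}

\begin{proof}
By Step \ref{step:phase}, $\hat G$ is purely imaginary, so $G$ is odd. Then
$\Sigma = G^{q-1}$, and the odd part of $\Sigma * G = 0$ shows that
$\tilde \mu = 0$.

Let $M$ be the supremum of $G(t)/G^0_B(t)$ over all scaling limits with
charge 0 and all $0 < t \leq B/2$. It is finite by \eqref{eq:symbol}. By
rescaling and compactness, it is attained at $t = 1$ by some $G$ with
$B \geq 2$. The odd functions $u = MG^0 - G$ and
$v = M^{q-1} \Sigma^0 - \Sigma$ are nonnegative on $(0,B)$ and vanish to
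second order at 1. By \eqref{eq:IR}, $M^{q-1} \Sigma^0 * u + v * G = 0$ near
1. Differentiating at 1 gives
\[
\begin{split}
& M^{q-1} \int_0^{B/2} \big[ (\Sigma^0)'(|1-s|) - (\Sigma^0)'(1+s) \big]
u(s) \dd s \\
& \qquad + \int_0^{B/2} \big[ G'(|1-s|) - G'(1+s) \big] v(s) \dd s = 0.
\end{split}
\]
By convexity, the first bracket is negative and the second is nonpositive.
Hence $u = 0$, and $\hat G \hat \Sigma = -1$ forces $M = 1$. For the
infimum, which is positive by \eqref{eq:symbol}, the signs of $u$ and $v$
are reversed and the conclusion is the same.
\end{proof}

For $Q \neq 0$ the value $\Sigma(t)$ depends on both $G(t)$ and $G(-t)$, and
this comparison fails. We compare the odd and even parts separately after
linearizing. The sum rule then excludes the mode that changes $\cE$.

\begin{step} \label{step:small}
There is $Q_0 \in (0,1/4]$ such that a scaling limit with charge
$|Q| \leq Q_0$ equals $G^{\cE(Q)}_B$.
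\end{step}

\begin{proof}
Let $h = \pi^{-1} \partial_\cE G^\cE_B |_{\cE = 0}$. This function is even,
and $h = (1 - 2t/B) G^0$ on $(0,B)$. Consider the scale invariant norm
\[
\| f \| = \sup_{0 < t < B/2} \max \Big( \frac{|f_\od(t)|}{G^0(t)},
\frac{|f_\ev(t)|}{h(t)} \Big).
\]
Suppose there are scaling limits $G_n$, with periods $B_n$ and charges
$Q_n \to 0$, that differ from $G_n^c = G^{\cE(Q_n)}_{B_n}$. Put
$\lambda_n = \| G_n - G_n^c \| > 0$. This is finite by \eqref{eq:symbol},
since even parts vanish at $B_n/2$. Rescale so that $B_n > 2$ and the
supremum is attained at $t=1$ up to a factor $1 - 1/n$. Along a subsequence
$B_n \to B \in [2,\infty]$, and $G_n \to G^0$ by Step \ref{step:zero}. As
the derivatives converge too, $\lambda_n \to 0$.

\emph{Compactness.} Let $w_n = (G_n - G_n^c)/\lambda_n$ and
$v_n = (\Sigma_n - \Sigma_n^c)/\lambda_n$. Off $B_n \mathbb Z$ we have
\begin{equation} \label{eq:diff}
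\Sigma_n^c * w_n + v_n * G_n = 0 .
\end{equation}
There $v_n(t)$ is a linear combination of $w_n(t)$ and $w_n(-t)$, whose
coefficients have $k$th derivatives $O(d^{2a-2-k})$. In particular,
$|w_n| \leq C d^{-a}$ and $|v_n| \leq C d^{a-2}$. Integrating
\eqref{eq:diff} against a nonnegative test function supported in $(1/2,1)$
shows that the constants $\tilde \mu$ of $v_n$ are bounded.

Near 0, up to a bounded multiple of the Dirac mass, $\Sigma_n^c$ is a smooth
positive multiple of the homogeneous distribution
$e^{\pi \cE} t_+^{a-2} - e^{-\pi \cE} t_-^{a-2}$, with $\cE = \cE(Q_n)$. So,
if $\chi$ is a cutoff at 0, convolution with $\chi \Sigma_n^c$ is an
elliptic pseudodifferential operator of order $1-a$, uniformly in $n$. The
functions $((1-\chi) \Sigma_n^c) * w_n$ are locally bounded in every $C^k$.

Suppose $w_n$ is bounded in $H^s_{\mathrm{loc}}$ off $B\mathbb Z$, as is
true for $s = 0$. Then the same holds for $v_n$, and, by \eqref{eq:symbol}
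and Young's inequality, for $v_n * G_n$. Interior elliptic regularity
\cite[Section 18.1]{Hormander}, applied to \eqref{eq:diff}, bounds $w_n$ in
$H^{s+1-a}_{\mathrm{loc}}$. By iteration all derivatives of $w_n$ are
locally bounded. The argument applies equally after rescaling by any
$L \leq B_n/2$, so $|w_n^{(k)}| \leq C_k d^{-a-k}$.

Along a subsequence, $w_n \to w$ and
$v_n \to v = W^0 ((q-1) w_\od + w_\ev)$, and the constants of $v_n$
converge. We have $\| w \| = 1$, and either $|w_\od(1)| = G^0(1)$, or
$|w_\ev(t)|/h(t) \to 1$ as $t \uparrow 1$. By \eqref{eq:IR},
\begin{equation} \label{eq:lin}
\Sigma^0 * w + v * G^0 = 0 \ \text{ off } B\mathbb Z, \qquad
\hat w \hat \Sigma^0 + \hat v \hat G^0 = 0.
\end{equation}

\emph{The odd case.} Choose the sign so that $u = G^0 \mp w_\od$ vanishes at
1. Then $u \geq 0$ on $(0,B)$, and
$\Sigma^0 * u + (q-1) (W^0 u) * G^0 = 0$ near 1. Differentiating as in Step
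\ref{step:zero} gives $u = 0$. So $w_\od = \pm G^0$ and
$v_\od = \pm (q-1) \Sigma^0$. The real part of the second identity in
\eqref{eq:lin} becomes $q = 0$, a contradiction.

\emph{The even case.} Choose the sign so that $u = h \mp w_\ev$ satisfies
$u/h \to 0$ at 1. Then $u \geq 0$ on $(0,B/2)$. The function $h$ also solves
the linearized equation, as we see by differentiating \eqref{eq:IR} in
$\cE$. Hence
\begin{equation} \label{eq:const}
\big( \Sigma^0 * u + (W^0 u) * G^0 \big) / G^0
\quad \text{is constant on } (0,B),
\end{equation}
whichever constant we attach to $W^0 u$ in \eqref{eq:finitepart}. Let $N$ be
the kernel \eqref{eq:N} with $U = G^0$ and $W = W^0$. By Steps
\ref{step:exist} and \ref{step:zero}, $G^0$ is a limit of rescaled
solutions, so the monotonicity properties in Step \ref{step:sign} persist.

If $B > 2$, then $u$ vanishes to second order at 1. Differentiating
\eqref{eq:const} gives $\int_0^{B/2} \partial_t N(1,s) u(s) \dd s = 0$. Here
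$\partial_t N(1,s) < 0$: for $s < 1$ by \eqref{eq:N2} and $(W^0)'(1) < 0$,
and for $s > 1$ because $(\Sigma^0)'(s-1) + (\Sigma^0)'(s+1) < 0$.

If $B = 2$, then $u$ is odd about 1, so it vanishes there to third order.
Differentiating twice gives $\int_0^1 \partial_t^2 N(1,s) u(s) \dd s = 0$.
The two ratios in \eqref{eq:N2} have a minimum at $t = 1$, and
$(W^0)''(1) > 0$. So $\partial_t^2 N(1,s) > 0$.

In both cases $u = 0$, that is, $w_\ev = \pm h$. We now use the sum rule,
with frequencies $\Omega_n \to \Omega \in (0,\infty)$. Since
$D(-\omega - \Omega) = -\overline{D(\omega)}$, we may replace $F(D)$ by
$\sinh D - D$ in $\Phi$. By \eqref{eq:fourier} and \eqref{eq:IRbounds}, the
functions $(\Log \hat G_n - \Log \hat G_n^c)/\lambda_n$ are uniformly
bounded and converge to $\hat w/\hat G^0$. The derivative $\cosh D - 1$ has
the integrable majorant used in Step \ref{step:limits}. For $G = G^0$, where
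we write $D = D^0$, it is real. Hence
\[
\frac{\Phi(G_n) - \Phi(G_n^c)}{\lambda_n} \to \Lambda(w_\ev) :=
\frac{1}{B\Omega} \sum_\omega \big( \cosh D^0(\omega) - 1 \big)
\big( \ell(\omega) - \ell(\omega + \Omega) \big),
\]
where $\ell = \im (\hat w/\hat G^0) = \im (\hat w_\ev / \hat G^0)$. The
left-hand side is zero by Step \ref{step:limits}, so $\Lambda(h) = 0$. The
same computation for $(G^\cE_B - G^0)/\cE$ shows that $\pi \Lambda(h)$ is
the derivative of \eqref{eq:lutt} with respect to $\cE$ at 0. This
derivative is negative, a contradiction.
\end{proof}

This implies \eqref{eq:limit}. Indeed, given solutions with
$|Q_n| \leq Q_0$ and points with $d(t_n) \to \infty$, rescale by
$L_n = d(t_n)$ and evaluate any subsequential limit at $\pm 1$.

\begin{step} \label{step:unique}
After decreasing $Q_0$, there is only one solution for each $\beta$ and
$|Q| \leq Q_0$.
\end{step}

\begin{proof}
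The map $(x,y) \mapsto (x^p y^{p-1}, x^{p-1} y^p)$ is monotone on the convex
cone $\{x,y > 0: (p-1)(x/y + y/x) \leq 2p\}$, because the symmetric part of
its Jacobian is positive semidefinite there. For small $Q_0$, the pair
$(G_+(t), G_-(t))$ always lies in this cone. For $d(t)$ above a fixed
threshold this follows from \eqref{eq:limit}. Below the threshold it follows
from $|G_\ev| \leq |Q|$ and \eqref{eq:twosided}. By Step \ref{step:phase} we
may also assume $|\theta_x| < \pi/4$.

Let $G_1$, $G_2$ be solutions with the same $\beta$ and $Q$. Then
$\sum_\omega \re (\hat G_1 - \hat G_2) = 0$, so the chemical potentials drop
out of Parseval's identity:
\[
0 \leq \int_0^\beta (G_1 - G_2)(\Sigma_1 - \Sigma_2) \dd t
= \frac1\beta \sum_\omega |\hat G_1 - \hat G_2|^2 \,
\re \frac{1}{\hat G_1 \hat G_2}.
\]
The bound on the phases makes each real part negative, and so $G_1 = G_2$.
\end{proof}

Part (ii) is proved. The individual terms of \eqref{eq:defS} are of order
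$\beta$. A second sum rule makes their cancellation explicit.

\begin{step} \label{step:entropy}
Let $\Omega = 2\pi/\beta$ and $x = \omega/\Omega$. Every solution satisfies
\begin{equation} \label{eq:Ssum}
S = \sum_\omega \Big( x + \frac1q \Big) \re F(D(\omega)),
\end{equation}
and part \textup{(iii)} holds.
\end{step}

\begin{proof}
Since $P'(t) = p ( \Sigma(\beta - t) G'(t) - \Sigma(t) G'(\beta - t) )$,
integration by parts gives
\[
\Omega \hat P(\Omega) = q \int_0^\beta \sin (\Omega t) \, \Sigma(t)
G'(\beta - t) \dd t .
\]
The transform of $G'$ on $(0,\beta)$ is $-1 - i\omega \hat G$, and
$\sum_\omega \im \hat \Sigma(\omega + \Omega) = 0$. So \eqref{eq:parseval}
turns this into
\[
\sum_\omega x \re \big( \hat G(\omega) \hat \Sigma(\omega + \Omega) \big)
= \beta \hat P(\Omega)/q .
\]
Furthermore, $\sum_\omega x \re (\hat G \hat \Sigma) = 0$ by symmetry, and
$\sum_\omega \re (1 + i\omega \hat G) = \beta \mu Q + \beta \hat P(0)$ by
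\eqref{eq:SD}. Together with \eqref{eq:ratio} and the real part of
\eqref{eq:ward}, these give
\[
\sum_\omega \Big[ \Big( x + \frac1q \Big) \re (e^D - 1) - 1 \Big]
= -\beta \mu Q - \Big( 1 + \frac1q \Big) \beta \hat P(0).
\]
For a fixed solution $\log |\omega \hat G(\omega)| = O(x^{-2})$. Hence
$\sum_\omega \re D = 0$. Summation by parts and Stirling's formula give, as
the half-integer $X$ tends to infinity,
\[
\begin{split}
& \sum_{|x| \leq X} \big[ x \re D - 1 - \log |\omega \hat G| \big] \\
& = (X+1) \log X + X \log (X+1) - (2X+1)
- 2 \log \frac{\Gamma(X+1)}{\Gamma(1/2)} + o(1) \to -\log 2 .
\end{split}
\]
Substituting into \eqref{eq:defS} proves \eqref{eq:Ssum}.

Combine the terms $x$ and $-x-1$ in \eqref{eq:Ssum}. Their sum is
\[
\re \big[ (x + 1/q) F(D) - (x + 1 - 1/q) F(-D) \big] = O(x^{-2}),
\]
uniformly over all solutions, by \eqref{eq:harnack}. Rescale by $\beta$ and
let $\beta \to \infty$. By Step \ref{step:small}, $S$ converges to the
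series \eqref{eq:Ssum} formed with $G^\cE_1$. Call its value $S_0$. By
reflection and continuity in $\cE$, it suffices to compute it for $\cE > 0$.
By \eqref{eq:beta},
\[
D = \int_{1/q}^{1-1/q} \frac{\dd u}{x + u + i\cE}, \qquad
F(D) = \int_{1/q}^{1-1/q} \frac{1 - 1/q - u}{(x + u + i\cE)^2} \dd u .
\]
The branch is correct: both sides of the first formula have imaginary part
in $(-2\pi,0)$ if $x = -1/2$, and in $(-\pi,\pi)$ otherwise. With
$T(u) = \tan \pi (u + i\cE)$,
\[
\sum_x \frac{x + 1/q + i\cE}{(x + u + i\cE)^2} =
-\pi \partial_u \big[ (u - 1/q) T(u) \big].
\]
By Step \ref{step:limits}, $\sum_x \im F(D) = 2\pi\nu$. Integrating by
parts, and using that $\re T$ is odd about $1/2$, we get
\[
\begin{split}
S_0 - 2\pi \cE \nu & = \re \sum_x \Big( x + \frac1q + i\cE \Big) F(D) \\
& = -\pi \int_{1/q}^{1-1/q} \Big( u - \frac1q \Big) \re T(u) \dd u
= \pi \int_{1/q}^{1/2} (1 - 2u) \re T(u) \dd u .
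\end{split}
\]
This is \eqref{eq:S0}, since $2\nu = 1 - 2|Q|$.

Finally, $\partial_\cE \re T = -\partial_u \im T$ and
$\int_{1/q}^{1/2} \im T \, \dd u = 1/2 - \theta/\pi$. So the
$\cE$-derivative of the last expression is
\[
\pi (1-a) \im T(1/q) - \pi + 2\theta = -2\pi\nu,
\]
by \eqref{eq:lutt}. Hence $\dd S_0 = 2\pi \cE \, \dd Q$, and the proof of
the theorem is complete.
\end{proof}

\bigskip

\noindent \textbf{AI declaration.}
This note, including its proofs, was written by an AI model. It has not been
refereed.

\end{document}
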